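\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Can}{\mathbb{B}^{\N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\dmu}{\,\mathrm{d}\mu}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\defin}[1]{\emph{\textbf{#1}}}

\title{Schnorr Randomness and Typicality:\\ which dynamics are enough?}
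\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
G\'acs, Hoyrup and Rojas characterized Schnorr randomness as typicality for all
mixing, almost everywhere computable dynamics. We show that much smaller classes
of dynamics are enough. The conjugates of any single ergodic system characterize
Schnorr randomness if its typical points are meagre, and Kurtz randomness
otherwise. On the torus of dimension at least two, Schnorr randomness is
characterized by the computable mixing homeomorphisms, and also by the computable
\emph{real-analytic} weakly mixing diffeomorphisms. The two improvements cannot be
combined: some point that is not Schnorr random is typical for every computable
H\"older mixing map, and the same holds for any prescribed computable modulus of
continuity.
\end{abstract}

\section{Introduction}

Birkhoff's ergodic theorem holds outside a null set that depends on the dynamics
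and on the observable. If both are required to be effective, only countably many
null sets arise, and avoiding all of them is a notion of randomness. Several of
these notions have been identified.

\begin{enumerate}
\item \emph{Mixing and ergodic dynamics.} G\'acs, Hoyrup and Rojas~\cite{GHR09}
proved that a point of a computable probability space without atoms is Schnorr
random if and only if it is typical for every polynomially mixing endomorphism,
and if and only if it is typical for every independent one. Schnorr random points
are now known to be typical for all ergodic endomorphisms; see~\cite{GHR11,FT14},
and~\cite{AGT10,GaHR10} for the underlying effective convergence.

\item \emph{Lower semi-computable observables.} For ergodic dynamics these lead to
Martin-L\"of randomness~\cite{BDHMS12,FGMN12}.

\item \emph{Non-ergodic dynamics.} Convergence of the averages of computable
observables again characterizes Martin-L\"of randomness~\cite{Vyu97,FT14}.
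\end{enumerate}

The analogous questions for recurrence are studied by Veltri~\cite{Vel26}.

The extension to ergodic systems strengthens one half of the theorem
of~\cite{GHR09}. We deal with the other half, which supplies a system for which a
given non-random point is not typical. In~\cite{GHR09} this system is a conjugate
of the Bernoulli shift. It is computable only almost everywhere, and on a manifold
it is in general discontinuous. One may ask which other systems can play the role
of the shift, and whether the witness can be continuous or smooth. The most
natural statement to hope for is that smooth mixing maps are enough. We disprove
it, and we show that each of the two requirements can be met separately.

\bigskip
\noindent\textbf{Theorem.} \emph{Consider a computable probability space without
atoms.}
\begin{enumerate}[A.]
\item \emph{For every ergodic endomorphism $T$, the points typical for all
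conjugates of $T$ are the Schnorr random points if the $T$-typical points are
meagre in the support of the measure, and the Kurtz random points otherwise.}
\item \emph{On the torus $\T^d$, $d\ge2$, with Lebesgue measure, a point is Schnorr
random if and only if it is typical for every computable mixing homeomorphism, and
if and only if it is typical for every computable real-analytic weakly mixing
diffeomorphism.}
\item \emph{For every computable modulus of continuity, some point that is not
Schnorr random is typical for every ergodic endomorphism that has this modulus and
is mixing or has positive entropy.}
\end{enumerate}
\medskip

Part A, applied to the shift, gives back the witnesses of~\cite{GHR09}. Part C
shows that in B the homeomorphisms cannot be taken H\"older, and that the analytic
maps cannot be taken mixing or of positive entropy.

Several ingredients are borrowed. Splitting a test between two constructions
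adapts Bartoszy\'nski's decomposition of a null set into two ``small''
sets~\cite{Bar88}. Our homeomorphisms are built in the manner of Oxtoby and
Ulam~\cite{OU41}. The analytic maps come from the method of Anosov and
Katok~\cite{AK70}, with the block-slide maps of Banerjee~\cite{Ban15} and Banerjee
and Kunde~\cite{BK16}. The proof of C uses an energy argument of the kind found in
the quantitative mean ergodic theorem of~\cite{AGT10}.

Section~\ref{s.comp} fixes the computability notions. Section~\ref{s.cps} develops
the tools on randomness and typicality. Section~\ref{s.main} contains the precise
statements of A, B and C and their proofs.

\section{Computability}\label{s.comp}

We use the framework of~\cite{GHR09}. A \defin{computable metric space}
$(X,\dist)$ is complete and has a numbered dense set of ideal points with
uniformly computable distances. An \defin{ideal ball} has an ideal center and a
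rational radius. An \defin{r.e.\ open} set is the union of an r.e.\ family of
ideal balls, and its trace on $D\subset X$ is \defin{r.e.\ open in $D$}. A map is
\defin{computable on $D$} if the preimages of ideal balls are uniformly r.e.\ open
in $D$. When we call a map computable without naming $D$, we mean $D=X$.

Two spaces have a special role: the Cantor space $\Can$, $\mathbb{B}=\{0,1\}$, and
the torus $\T^d=\mathbb{R}^d/\Z^d$ with the maximum metric. Throughout, $d\ge2$. A
\defin{cell} is a cylinder of $\Can$ or a closed dyadic cube of $\T^d$. An
\defin{elementary set} is a finite, possibly empty, union of cells.

We use the following standard consequences of compactness. Computable maps on
these spaces have computable moduli of continuity. The integral of a computable
function, and its extrema on an elementary set, are computable. It is
semi-decidable whether a computable map sends a cell, or a closed rational cube,
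into an r.e.\ open set.

\begin{lemma}\label{l.grids}
For $0\le c\le d$ and $N>1$ a power of $d+2$, let $\G_c(N)$ be the tiling of $\T^d$
by closed cubes of side $1/N$ with a vertex at $\frac{c}{d+1}(1,\dots,1)$. Call
\defin{core} of such a cube the set of its points at distance at least
$1/(2(d+1)N)$ from its boundary.
\begin{enumerate}[\upshape(a)]
\item Every point lies in the core of a cube of $\G_c(N)$ for some $c$.
\item The cores of two cubes of $\G_c(N)$ with a common face are exchanged by a
computable volume-preserving homeomorphism, with computable inverse, which is the
identity outside the two cubes.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $N\equiv1\pmod{d+1}$, the walls of $\G_c(N)$ lie at the coordinates
$c/((d+1)N)$ modulo $1/N$. Hence each of the $d$ coordinates of a point is at
distance less than $1/(2(d+1)N)$ from the walls of at most one tiling. There are
$d+1$ tilings.

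(b) Rescale the union of the cubes to $[-1,1]^d$, with common face $y_1=0$. The
cores lie in $\{\norm{y}_\infty\le a\}$ for a rational $a<1$. Let $\chi$ equal $1$
on $[0,a]$ and decrease linearly to $0$ at $1$. Keep $y_3,\dots,y_d$ fixed, and
move $(y_1,y_2)$ along the square $\max(|y_1|,|y_2|)=r$ on which it lies, by the
fraction $\chi(\norm{y}_\infty)/2$ of the perimeter. The area element is $\mathrm
dr$ times arc length, so volume is preserved. The map fixes the boundary, and on
the cores it changes the signs of $y_1$ and $y_2$.
\end{proof}

\section{Computable Probability Spaces}\label{s.cps}

A \defin{computable probability space} (CPS) is a computable metric space $X$ with
a Borel probability measure $\mu$ for which the measures of finite unions of ideal
balls are uniformly lower semi-computable. On $\Can$ and $\T^d$, $\mu$ always
denotes the uniform measure. A \defin{morphism} is a measure-preserving map that is
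computable on an intersection of uniformly r.e.\ open sets of measure one. An
\defin{isomorphism} is a pair of morphisms that are mutually inverse wherever the
compositions are defined. An \defin{endomorphism} is a Borel map $T:X\to X$ that is
a morphism.

\subsection{Randomness}

\begin{definition}
A \defin{Schnorr test} is a sequence of uniformly r.e.\ open sets $U_n$ whose
measures are uniformly computable and satisfy $\mu(U_n)\le2^{-n}$. A point is
\defin{Schnorr random} if it lies in $\bigcap_nU_n$ for no such test. A point is
\defin{Kurtz random} if it lies in every r.e.\ open set of measure one. We write
$X_0$ for the set of Kurtz random points.
\end{definition}

Schnorr random points are Kurtz random. We need three results from~\cite{GHR09}.
\begin{itemize}
\item A point fails to be Schnorr random if and only if it lies in infinitely many
sets of a \defin{strong BC-test}, that is, of a sequence of uniformly r.e.\ open
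sets $C_n$ with $\sum_n\mu(C_n)$ finite and computable.
\item Morphisms preserve Schnorr randomness.
\item Every CPS without atoms is isomorphic to $(\Can,\mu)$.
\end{itemize}

\begin{lemma}\label{l.kurtz}
The set $X_0$ has measure one and is a dense $G_\delta$ subset of $\supp\mu$. A
morphism $X\to Y$ is computable on $X_0$ and maps it into $Y_0$. An isomorphism
restricts to a homeomorphism $X_0\to Y_0$.
\end{lemma}

\begin{proof}
There are countably many r.e.\ open sets, so $X_0$ is a $G_\delta$ of measure one.
A point outside the support lies in an ideal ball $B(s,q)$ with $\mu(B(s,2q))=0$,
and so misses the r.e.\ open set $\{\dist(s,\cdot)>q\}$ of measure one. The domain
of computability of a morphism contains $X_0$. On this domain, the preimage of an
r.e.\ open set of measure one is the trace of an r.e.\ open set of measure one.
The remaining claims follow.
\end{proof}

In our constructions, the size of the next piece of a test that can be handled
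depends on the pieces already handled. The following lemma deals with this.

\begin{definition}
A \defin{strategy} is an algorithm that works in rounds $n=1,2,\dots$. In round
$n$ it outputs a rational bound $\eta_n>0$ and then reads an elementary set $K_n$.
The input is \defin{legal} if $\mu(K_n)<\eta_n$. We require every round to
terminate as long as the inputs are legal.
\end{definition}

\begin{lemma}\label{l.strategy}
Let $x\in\Can$ or $x\in\T^d$ not be Schnorr random. Every strategy has a computable
sequence of legal inputs $(K_n)$ such that $x\in K_n$ for infinitely many $n$.
\end{lemma}

\begin{proof}
Let $x\in\bigcap_nU_n$ for a Schnorr test $(U_n)$. Write each $U_n$, uniformly, as
the union of an r.e.\ family of cells with disjoint interiors. List all these
families in one computable sequence $(E_i)$, padded with empty sets. Then $x\in
E_i$ for infinitely many $i$, and the tails $t_i=\sum_{l\ge i}\mu(E_l)$ are
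uniformly computable and tend to $0$.

Run two copies of the strategy and serve them alternately. Choose $i_1$ with
$t_{i_1}$ below the bound of the first copy. Suppose $t_{i_k}$ is below the current
bound of the copy whose turn it is. Choose $i_{k+1}>i_k$ with $t_{i_{k+1}}$ below
the current bound of the \emph{other} copy. Then give $\bigcup_{i_k\le
i<i_{k+1}}E_i$ to the copy whose turn it is. All inputs are legal, and one of the
copies receives infinitely many sets containing $x$.
\end{proof}

\begin{proposition}\label{p.move}
Let $X$ be $\Can$ or $\T^d$, and let $W_1\supset W_2\supset\cdots$ be dense,
uniformly r.e.\ open sets. If $x$ is not Schnorr random, there is a computable
measure-preserving homeomorphism $H$, with computable inverse, such that
$H(x)\in\bigcap_nW_n$.
\end{proposition}

\begin{proof}
Let $X=\T^d$. We describe a strategy that maintains homeomorphisms
$H_0,\dots,H_d$, initially the identity, and a rational tolerance $\epsilon_n$,
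with $\epsilon_1=1/2$. All meshes below are reciprocals of powers of $d+2$.

In round $n$, compute $L$ so large that the following holds for all $c$. If a
homeomorphism $h$ preserves each cube of $\G_c(L)$, then $H_ch$ and its inverse are
uniformly $\epsilon_n$-close to $H_c$ and its inverse. By density of $W_n$, we can
find $L'\ge L$ and, inside each cube of $\G_c(L)$, a \emph{target} cube of
$\G_c(L')$ that $H_c$ maps into $W_n$. Choose $\epsilon_{n+1}\le\epsilon_n/2$ such
that the closed $2\epsilon_{n+1}$-neighborhoods of the images of the targets lie
in $W_n$. Output $\eta_n=(L')^{-d}$ and read $K_n$.

Find $N\ge L'$ such that, for each $c$, the cubes of $\G_c(N)$ that meet $K_n$ have
total measure less than $\eta_n$. Inside each cube of $\G_c(L)$, permute the cubes
of $\G_c(N)$ so that those meeting $K_n$ land in the target. This permutation is a
product of transpositions of adjacent cubes. By Lemma~\ref{l.grids}(b) it is
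realized on the cores by a homeomorphism $h_c$ preserving each cube of $\G_c(L)$.
Replace $H_c$ by $H_ch_c$.

For computable legal inputs, the maps $H_c$ and their inverses converge uniformly
and effectively. So the limits $H^*_c$ are computable measure-preserving
homeomorphisms with computable inverses. After round $n$ the map $H_c$ changes by
at most $2\epsilon_{n+1}$. By Lemma~\ref{l.grids}(a), every point of $K_n$ is
therefore sent into $W_n$ by some $H_c^*$. With the inputs of
Lemma~\ref{l.strategy}, there is a $c$ such that $H_c^*(x)\in W_n$ for infinitely
many $n$, hence for all $n$.

On $\Can$ the proof is the same with a single homeomorphism. The tilings consist
of the cylinders of a given length, each cylinder is its own core, and cylinders
are permuted by replacing prefixes.
\end{proof}

\subsection{Dynamical systems and typicality}

Put $A_nf=A^T_nf=\frac1n\sum_{i<n}f\circ T^i$. A point $x$ is \defin{$T$-typical}
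if $A_nf(x)\to\int f\dmu$ for every bounded continuous $f$. Let $\F$ consist of the
finite maxima of functions
\[
y\mapsto\min\{1,\,a\,(q-\dist(s,y))^+\},\qquad a\in\N,\quad B(s,q)\text{ an ideal ball},
\]
and of their negatives. These are computable Lipschitz functions bounded by $1$,
and the indicator of an open set is an increasing limit of them. By the
portmanteau theorem, $x$ is typical if and only if $\limsup_nA_nf(x)\le\int f\dmu$
for all $f\in\F$.

\begin{definition}
An endomorphism $S$ is a \defin{conjugate} of $T$ if $\Phi\circ S=T\circ\Phi$ on
$X_0$ for some isomorphism $\Phi$ of $(X,\mu)$ with itself.
\end{definition}

The orbit of a point of $X_0$ stays in $X_0$. By the portmanteau theorem, weak
convergence of probability measures carried by $X_0$ is the same in $X_0$ as in
$X$. Thus, by Lemma~\ref{l.kurtz}, \emph{isomorphisms preserve the typicality of
Kurtz random points}.

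The next result is known~\cite{GHR11,FT14}. We recall the argument, which is based
on~\cite{GaHR10}.

\begin{proposition}\label{p.forward}
In a CPS without atoms, Schnorr random points are typical for every ergodic
endomorphism.
\end{proposition}

\begin{proof}
We may assume $X=\Can$. Let $f=1_Q-\mu(Q)$ for a cylinder $Q$. Each $A_nf$ takes
finitely many rational values, on sets that are r.e.\ open in $X_0$ and have
computable measure. Since $\norm{A_mf}_1\to0$, we can compute $m_k$ with
$\norm{A_{m_k}f}_1<4^{-k}$, and an increasing sequence $N_k\ge2^km_k$. For $n\ge
N_k$ we have $|A_nf-A_nA_{m_k}f|\le2^{-k}$. By the maximal ergodic inequality, the
set $\{\max_{N_k\le n<N_{k+1}}|A_nf|>2^{1-k}\}$ has measure at most $2^{-k}$. On
$X_0$ these sets are the traces of a strong BC-test. So $A_nf\to0$ at every Schnorr
random point.
\end{proof}

The following is an effective form of a familiar Baire category alternative.

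\begin{lemma}\label{l.alt}
For an ergodic endomorphism $T$, exactly one of the following holds.
\begin{enumerate}[\upshape(a)]
\item There are $f\in\F$ and a rational $c>\int f\dmu$ such that all the sets
\[
W_N=\{y\in X_0:A_nf(y)>c\text{ for some }n\ge N\}
\]
are dense in $X_0$. In this case the typical points are meagre in $\supp\mu$.
\item Every Kurtz random point is typical. In this case the typical points are not
meagre in $\supp\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $W_N$ are open in $X_0$, and no point of their intersection is typical. The
claims about category thus follow from Lemma~\ref{l.kurtz} and Baire's theorem,
and they show that (a) and (b) exclude each other.

Suppose (a) fails, and fix $f$ and $c$. Some $W_N$ misses an ideal ball $V$ that
meets $X_0$. Then $\mu(V)>0$, so by ergodicity $\bigcup_kT^{-k}V$ has measure one.
Its trace on $X_0$ is r.e.\ open in $X_0$, hence is all of $X_0$. So the orbit of
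each $y\in X_0$ visits $X_0\setminus W_N$, which gives $\limsup_nA_nf(y)\le c$.
\end{proof}

\begin{examples}\label{x.alt}
Case (a) holds whenever the orbits of a dense set of points converge to one fixed
point and $T$ is computable. This covers the shift on $\Can$, the map $y\mapsto2y$
on $\T^d$, and the hyperbolic automorphisms of $\T^d$, which exist for all $d\ge2$
and are mixing. Case (b) holds for every continuous uniquely ergodic endomorphism
of a compact space, whether or not it is mixing.
\end{examples}

Here and below, \defin{mixing} means $\mu(A\cap T^{-n}B)\to\mu(A)\mu(B)$ for all
Borel sets $A,B$, with no rate required. \defin{Weakly mixing} means that $T$ has
no eigenfunction of mean zero.

\begin{definition}
The map $T$ is \defin{partially rigid} if there are $a>0$ and $n_j\to\infty$ such
that $\liminf_j\mu(A\cap T^{-n_j}A)\ge a\mu(A)$ for all Borel sets $A$.
\end{definition}

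A mixing map of a space without atoms is not partially rigid, as one sees by
taking $0<\mu(A)<a$. Neither is an ergodic map of positive entropy. Indeed its
natural extension has a nontrivial Bernoulli factor by Sinai's
theorem~\cite{Sin64}, and partial rigidity passes to natural extensions and to
factors.

\begin{lemma}\label{l.rigid}
Let $T$ be ergodic and not partially rigid. If $n_j\to\infty$ and $\delta_j\to0$,
then $\mu\{y:\dist(y,T^{n_j}y)<\delta_j\}\to0$.
\end{lemma}

\begin{proof}
Otherwise, pass to a subsequence along which these measures are at least $a>0$ and
the laws of $(y,T^{n_j}y)$ converge weakly to some $\nu$. All marginals equal
$\mu$, so the convergence holds on all Borel rectangles. Hence $\nu$ is invariant
under $T\times T$. It gives mass $a'\ge a$ to the diagonal, and its restriction to
the diagonal is invariant. This restriction projects to a $T$-invariant measure
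bounded by $\mu$, which equals $a'\mu$ by ergodicity. Therefore $\lim_j\mu(A\cap
T^{-n_j}A)=\nu(A\times A)\ge a\mu(A)$ for all $A$, a contradiction.
\end{proof}

\section{Proof of the main results}\label{s.main}

\subsection{The conjugates of one system}

\begin{theorem}\label{t.A}
Let $T$ be an ergodic endomorphism of a CPS without atoms, and let $R(T)$ be the
set of points that are typical for every conjugate of $T$. If the $T$-typical
points are meagre in $\supp\mu$, then $R(T)$ is the set of Schnorr random points.
Otherwise $R(T)$ is the set of Kurtz random points.
\end{theorem}

\begin{proof}
Points outside $X_0$ are disposed of as in~\cite{GHR09}. If $x\notin X_0$, change
$T$ at $x$ alone so that $x$ becomes fixed. The result is a conjugate of $T$ for
which $x$ is not typical. Hence $R(T)\subset X_0$. By Proposition~\ref{p.forward},
$R(T)$ contains the Schnorr random points.

In case (b) of Lemma~\ref{l.alt} we get $R(T)=X_0$, because isomorphisms preserve
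$X_0$ and typicality on it. For the same reason the two cases of that lemma are
invariant under isomorphism. So in case (a) we may assume $X=\Can$. The sets $W_N$
are then the traces on $X_0$ of a decreasing sequence of dense, uniformly r.e.\
open sets. Let $x\in X_0$ not be Schnorr random. Proposition~\ref{p.move} gives $H$
with $H(x)$ in all these open sets, and $H(x)\in X_0$. So $H(x)$ is not
$T$-typical, and $x$ is not typical for $H^{-1}TH$.
\end{proof}

\subsection{Continuous and analytic dynamics}

\begin{theorem}\label{t.B}
Let $d\ge2$, and let $T_*$ be any computable ergodic volume-preserving map of
$\T^d$ whose typical points are meagre. The following are equivalent for
$x\in\T^d$.
\begin{enumerate}[\upshape(i)]
\item $x$ is Schnorr random.
\item $x$ is typical for $H^{-1}T_*H$ for every computable volume-preserving
homeomorphism $H$.
\item $x$ is typical for every computable mixing volume-preserving homeomorphism.
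\item $x$ is typical for every computable, real-analytic, weakly mixing
volume-preserving diffeomorphism.
\end{enumerate}
\end{theorem}

\begin{remark}
For $T_*(y)=2y$ the maps in (ii) are independent in the sense of~\cite{GHR09}, with
the preimages under $H$ of the dyadic cubes as essential family. So on $\T^d$ the
theorem of~\cite{GHR09} holds with maps that are computable everywhere. The
restriction $d\ge2$ is needed for (iii) and (iv), since volume-preserving
homeomorphisms of the circle are isometries.
\end{remark}

That \textbf{(i) implies the other three} is Proposition~\ref{p.forward}.

For \textbf{(ii)$\Rightarrow$(i)}, take $f$ and $c$ from Lemma~\ref{l.alt}(a) for
$T_*$. The sets $\{y\in\T^d:\exists n\ge N,\ A_nf(y)>c\}$ are dense, decreasing and
uniformly r.e.\ open. If $x$ is not Schnorr random, Proposition~\ref{p.move} gives
$H$ such that $H(x)$ is not $T_*$-typical. Taking for $T_*$ a hyperbolic
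automorphism yields \textbf{(iii)$\Rightarrow$(i)}.

For \textbf{(iv)$\Rightarrow$(i)} we need two lemmas. Let $R_t(y)=y+te_1$. Let
$\HH$ be the group generated by the shears $y\mapsto y+P(y)e_i$, where $P$ is a real
trigonometric polynomial with rational coefficients that does not depend on $y_i$.
Elements of $\HH$ preserve volume, and they lift to entire maps of $\C^d$ with
entire inverses.

Fix integers $q\ge1$ and $N=qM$ with $M$ even, and a vector $v\in\T^d$. Let
$\Gamma_N=\{y:Ny_i\in\Z\text{ for some }i\}$. The set
$O=\T^d\setminus(v+\Gamma_N)$ is a union of $N^d$ open cubes. We call the orbits of
cubes under $R_{1/q}$ \defin{classes}, and their orbits under $R_{1/N}$
\defin{rows}. A row consists of $M$ classes. A permutation of the cubes acts on $O$
by translating each cube. The first lemma is a version of the block-slide
approximation of~\cite{Ban15,BK16}; we prove the form we need.

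\begin{lemma}\label{l.slide}
Let $\pi$ be a permutation of the cubes that commutes with $R_{1/q}$. There are
$h_k\in\HH$, commuting with $R_{1/q}$, such that $h_k\to\pi$ and
$h_k^{-1}\to\pi^{-1}$ uniformly on compact subsets of $O$.
\end{lemma}

\begin{proof}
Take a line of cubes in direction $e_i$, and let $L$ be the union of its images
under the powers of $R_{1/q}$. The map $y\mapsto y+N^{-1}1_L(y)e_i$ is called a
\emph{slide}. It has the required approximations: replace $1_L$ by its Fej\'er
means, with the nonzero coefficients rounded to rationals. The permutations that
have such approximations form a group. So it suffices to show that the group $G$
generated by the slides contains $\pi$.

Index the cubes by $(\Z/N)^d$ and the classes by $\Omega=\Z/M\times(\Z/N)^{d-1}$.
Represent each class by its cube with first index in $\{0,\dots,M-1\}$. A
permutation commuting with $R_{1/q}$ is described by a permutation of $\Omega$ and
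by \emph{phases} $a(\xi)\in\Z/q$: the representative of $\xi$ goes to the image
under $R_{a(\xi)/q}$ of a representative. The sum $\tau$ of the phases is a
homomorphism. It equals $1$ on the slides in direction $e_1$ and $0$ on the others.

On $\Omega$ a slide acts as a cycle on one line. The commutator of the cycles on
two crossing lines is a $3$-cycle, formed by the crossing point and one neighbor on
each line. These $3$-cycles generate a transitive group, hence the alternating
group. A slide in direction $e_2$ is an odd permutation of $\Omega$, as $N$ is
even. So $G\cap\ker\tau$ induces every permutation of $\Omega$.

The $M$-th power of a slide in direction $e_1$ fixes all classes, with phase $1$ on
$M$ of them and $0$ on the rest. By conjugation these can be any $M$ classes.
Quotients of such elements generate all phase vectors of sum zero. Hence
$G\supset\ker\tau$. Since $\tau(G)=\Z/q$, the lemma follows.
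\end{proof}

Let $f(y)=\cos2\pi y_d$, so that $\int f\dmu=0$. Let $u_1,u_2,\dots$ list the
functions $\cos2\pi k\cdot y$ and $\sin2\pi k\cdot y$ with
$k\in\Z^d\setminus\{0\}$. A \defin{model} is a map $T=H^{-1}R_\alpha H$, presented
by $H\in\HH$ and a rational $\alpha$. Its \defin{period} $q$ is the denominator of
$\alpha$. The model is \defin{biased} if $A_q^Tf>1/2$ at some point. The identity
is a biased model of period $1$. Convergence of models means convergence of the
lifts and of their inverses, uniformly on compact subsets of $\C^d$.

\begin{lemma}\label{l.step}
From $n\ge1$ and a biased model $T=H^{-1}R_\alpha H$ of period $q$, one can compute
a rational $\eta>0$ with the following property. Let $K$ be compact with
$\mu(K)<\eta$, let $v\in\T^d$, and let $N$ be a sufficiently large multiple of
$2q$. Then for every compact $K'\subset K\cap H^{-1}(O)$ there are biased models
$T'$ arbitrarily close to $T$, of arbitrarily large period $q'$, and integers
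$m\ge1$, such that
\[
A^{T'}_{q'}f>\frac12\ \text{ on }K',\qquad
\Big|\int u_i\cdot u_j\circ (T')^m\dmu\Big|<\frac1n\quad(i,j\le n).
\]
\end{lemma}

\begin{proof}
Put $g=f\circ H^{-1}$ and $\bar g=\frac1q\sum_{j<q}g\circ R_{j/q}=(A^T_qf)\circ
H^{-1}$. Search for a rational $\gamma\in(0,1/2)$ and a cell $B$ on which $\bar
g>1/2+\gamma$. Set
\[
s=\min\Big\{\frac{\mu(B)}4,\frac1{20n^4}\Big\},\qquad\eta=\frac{s\gamma}{4q}.
\]
We first choose a permutation $\pi$ of the cubes that commutes with $R_{1/q}$.
Below, $o(1)$ refers to $N\to\infty$.

\smallskip\noindent\emph{The reserved rows.} Call a class \emph{marked} if it meets
$H(K)$, and a \emph{trap} if one of its cubes lies in $B$. On a trap, $\bar
g>1/2+\gamma$. For large $N$, the proportion of marked classes is below
$q\eta=s\gamma/4$, by compactness of $H(K)$. The proportion of traps is at least
$2s$, so that of unmarked traps is at least $s$.

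Reserve $\lfloor sN^{d-1}\rfloor$ rows. Let $\pi$ send the marked classes into
these rows, as evenly as possible. For large $N$ each reserved row receives at most
$\gamma M/3$ of them. Fill the rest of the reserved rows with unmarked traps. If
$z\in O$ and $\pi z$ lies in a reserved row, then
\begin{equation}\label{e.row}
\int_0^1\bar g(\pi^{-1}R_t\pi z)\,\mathrm dt\ \ge\
\Big(1-\frac\gamma3\Big)\Big(\frac12+\gamma\Big)-\frac\gamma3\ \ge\ \frac12+\frac\gamma3 .
\end{equation}

\smallskip\noindent\emph{The other rows.} Send the remaining classes to the
unreserved rows by a uniformly random bijection, with independent uniform phases.
Let $w_i=u_i\circ H^{-1}$, let $w_i(Q)$ be its value at the center of the cube $Q$,
and put
\[
Z_{ij}=N^{-d}\sum_Qw_i(\pi^{-1}Q)\,w_j(\pi^{-1}R_{1/N}Q).
\]
Two independent uniform cubes $Q,Q'$ lie in distinct unreserved rows with
probability at least $1-2s-o(1)$. In that event the cubes
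$Q,R_{1/N}Q,Q',R_{1/N}Q'$ belong to four distinct classes. Their preimages under
$\pi$ are then uniformly distributed over the quadruples of cubes taken from
distinct remaining classes. Such quadruples form a proportion at least $1-4s-o(1)$
of all quadruples. So the law of the four preimages is within $6s+o(1)$ of the
uniform law in total variation.

Since $|w_i|\le1$ and $\int w_i\dmu=0$, this gives $\mathbb EZ_{ij}^2\le12s+o(1)$.
Hence $\mathbb E\sum_{i,j\le n}Z^2_{ij}\le\frac35n^{-2}+o(1)$. By uniform continuity
of the $w_i$, for large $N$ some choice of $\pi$ satisfies
\begin{equation}\label{e.corr}
\Big|\int w_i\cdot w_j\circ(\pi^{-1}R_{1/N}\pi)\dmu\Big|<\frac1n\qquad(i,j\le n).
\end{equation}

\smallskip\noindent\emph{The new model.} Take $h_k$ from Lemma~\ref{l.slide}. As
$h_k$ commutes with $R_{1/q}$,
\[
G_k(z):=\int_0^1g(h_k^{-1}R_th_kz)\,\mathrm dt=\int_0^1\bar g(h_k^{-1}R_th_kz)\,\mathrm dt .
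\]
If $z_k\to z\in O$, then $h_k^{-1}R_th_kz_k\to\pi^{-1}R_t\pi z$ for all but
finitely many $t\in[0,1]$. By dominated convergence, $G_k$ therefore tends to the
integral in~\eqref{e.row}, uniformly on compact subsets of $O$. Pick $z_0\in O$
with $\pi z_0$ in a reserved row. Fix $k$ so large that $G_k>1/2$ on
$H(K')\cup\{z_0\}$ and that \eqref{e.corr} holds with $h_k$ in place of $\pi$.

Let $H'=h_kH$, so that $T=(H')^{-1}R_\alpha H'$. Let $T'=(H')^{-1}R_{\alpha'}H'$,
where the rational $\alpha'\ne\alpha$ tends to $\alpha$. Then $T'\to T$ and
$q'\to\infty$. The functions $A^{T'}_{q'}f$ are Riemann sums that converge
uniformly to $G_k\circ H$. So eventually $T'$ is biased and the first inequality
holds. Finally choose $m\ge1$ with $m\alpha'$ within $1/q'$ of $1/N$ modulo $1$.
Then $(T')^m\to(H')^{-1}R_{1/N}H'$ uniformly on $\T^d$, which gives the second
inequality.
\end{proof}

\begin{proof}[Proof of \textup{(iv)$\Rightarrow$(i)}]
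We describe a strategy that maintains $d+1$ biased models
$T_c=H_c^{-1}R_{\alpha_c}H_c$, $0\le c\le d$, initially the identity. In round $n$
it outputs the least of the numbers $\eta$ that Lemma~\ref{l.step} gives for them,
and reads $K_n$. It then searches for biased models $T'_c$, of periods $q_{n,c}\ge
n$, and for integers $m_{n,c}\ge1$, such that:
\begin{enumerate}[(1)]
\item the lifts of $T_c'$ and $(T'_c)^{-1}$ differ from those of $T_c$ and
$T_c^{-1}$ by less than $2^{-n}$ on $\{z\in\C^d:\norm z_\infty\le n\}$;
\item $\max_cA^{T'_c}_{q_{l,c}}f>1/2$ on $K_l$, for all $l\le n$;
\item $|\int u_i\cdot u_j\circ(T_c')^{m_{l,c}}\dmu|<1/l$, for all $c$ and all
$i,j\le l\le n$.
\end{enumerate}
The models $T'_c$ then replace the $T_c$.

These conditions and being biased are semi-decidable, so we only need to show that
a solution exists. For $l<n$, conditions (2) and (3) hold for $(T_c)$, and hence
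for all nearby models. To treat $l=n$ we put the grids in general position. We
claim that for almost all $(v_0,\dots,v_d)$ and all $N$,
\[
\bigcap_{c=0}^dH_c^{-1}(v_c+\Gamma_N)=\emptyset .
\]
Fix $N$ and cover $\T^d$ by $O(\delta^{-d})$ balls of radius $\delta$. The $H_c$
are Lipschitz, so for independent uniform $v_c$ a given ball meets all $d+1$ sets
with probability $O(\delta^{d+1})$. Letting $\delta\to0$ proves the claim.

Fix such $v_c$, and a large common multiple $N$ of twice the periods of the $T_c$.
The complements of the sets $H_c^{-1}(v_c+\Gamma_N)$ form an open cover of $\T^d$.
So $K_n$ is a union of compact sets $K'_c$, each contained in the corresponding
complement. Lemma~\ref{l.step}, applied to each $T_c$ and $K'_c$, provides a
solution.

Now let $x$ not be Schnorr random, and take the inputs of Lemma~\ref{l.strategy}.
By (1), the models converge effectively to volume-preserving diffeomorphisms
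$T^*_0,\dots,T_d^*$, whose lifts and inverse lifts are computable entire maps. The
limits satisfy (2) and (3) for all $l$, with non-strict inequalities. By (3),
$u\circ(T^*_c)^{m_{l,c}}\to0$ weakly as $l\to\infty$, for every $u\in L^2$ of mean
zero. So each $T_c^*$ is weakly mixing. By (2), there is a $c$ such that
$A^{T^*_c}_{q_{l,c}}f(x)\ge1/2$ for infinitely many $l$. Since $q_{l,c}\ge l$ and
$\int f\dmu=0$, the point $x$ is not typical for $T^*_c$.
\end{proof}

\subsection{Mixing dynamics with a prescribed modulus}

\begin{definition}
Let $\omega:\N\to\N$. A map $T$ \defin{has modulus $\omega$} if, for all
sufficiently large $k$, $\dist(y,z)<2^{-\omega(k)}$ implies $\dist(Ty,Tz)<2^{-k}$.
\end{definition}

The threshold for $k$ may depend on $T$. Thus all H\"older maps, whatever their
exponents and constants, have the modulus $\omega(k)=k^2$.

\begin{theorem}\label{t.C}
Let $(X,\mu)$ be a CPS without atoms and let $\omega$ be computable. There is a
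Kurtz random point that is not Schnorr random and is typical for every ergodic
endomorphism that has modulus $\omega$ and is not partially rigid. In particular it
is typical for all mixing endomorphisms with modulus $\omega$, and for all ergodic
ones with modulus $\omega$ and positive entropy.
\end{theorem}

Call the endomorphisms in the first assertion \emph{admissible}. We build a test
whose $j$-th set looks, in different regions of the space, at widely different
scales. An admissible map carries most points through many of these regions, and
its modulus prevents it from correlating the scales. It will follow that
conditioning on the test does not disturb the ergodic averages.

We may assume $\omega(k)\ge k$. Fix an isomorphism with $\Can$, and use it to
identify $X_0$ with the set of Kurtz random sequences. All maps and sets below are
restricted to $X_0$. So we may speak of cylinders, while diameters and Lipschitz
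constants refer to the metric of $X$. We need two effectivity facts.

\begin{enumerate}[(E1)]
\item Given $L,k$, call a cylinder \emph{$(L,k)$-small} if its diameter is less
than $2^{-\omega^L(k)}$, where $\omega^L$ is the $L$-th iterate. Call a length
\emph{$(L,k)$-fine} if the cylinders of that length that are not $(L,k)$-small have
total measure less than $2^{-k}$. We can compute a length from which on all lengths
are $(L,k)$-fine. Indeed, enumerate cylinders that lie in sufficiently small ideal
balls until their union has measure above $1-2^{-k}$.

\item Given a rational combination $\varphi$ of indicators of cylinders and a
rational $\epsilon>0$, we can compute $\Lambda$ such that
$\norm{\varphi-\psi}_2<\epsilon$ for some $\Lambda$-Lipschitz $\psi$ with
$|\psi|\le\Lambda$. Indeed, a cylinder is r.e.\ open in $X_0$ and has known measure,
so its indicator is effectively approximated from below by members of $\F$.
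\end{enumerate}

If $T$ has modulus $\omega$ and $k$ is above its threshold, then any two points
$y,z$ of an $(L,k)$-small cylinder satisfy
\begin{equation}\label{e.small}
\dist(T^iy,T^iz)<2^{-k}\qquad(0\le i\le L).
\end{equation}

\noindent\textbf{The test.} Given $j\ge1$, put $p=4^j$. Choose $k_0\ge j$ with
$(p!+2)2^{-k_0}\le1/j$, and a $(p!,k_0)$-fine length $r\ge j$. Let $Q_1,\dots,Q_b$
be the cylinders of length $r$, and put
\[
\beta=2^{-j}b^{-2},\qquad I=4\beta^{-2},\qquad J=2^Ip .
\]
We choose lengths $r\le s_1<\dots<s_b$ in turn, and define
\[
C_j\cap Q_u=\{y\in Q_u:\text{the bits }s_u+1,\dots,s_u+j\text{ of }y\text{ are }0\}.
\]
Write $\rho=2^j1_{C_j}$ and $\varphi_u=(\rho-1)1_{Q_u}$. The function $\varphi_u$
depends only on the choice of $s_u$, and it has mean zero on every cylinder of
length $s_u$.

Let $s_1$ be $(jJ,j)$-fine. For $u>1$, use (E2) to compute one $\Lambda$ that
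serves for approximations $\psi_v$ with
$\norm{\varphi_v-\psi_v}_2<2^{-j-1}\beta$, for all $v<u$. Choose $k\ge j$ with
$2^{j+2-k}\Lambda\le\beta$, and let $s_u$ be $(J,k)$-fine.

The sets $C_j$ are uniformly computable clopen sets of measure $2^{-j}$. So they
form a strong BC-test.

\begin{lemma}\label{l.spread}
If $T$ is admissible, then $\norm{A_J\rho-1}_1\to0$ as $j\to\infty$.
\end{lemma}

\begin{proof}
Let $j$ be above the threshold of $T$. First,
\begin{equation}\label{e.orth}
|\langle\varphi_u,\varphi_v\circ T^i\rangle|\le\beta\qquad(v<u,\ 0\le i\le J).
\end{equation}
Indeed $|\varphi_u|\le2^j$, so replacing $\varphi_v$ by $\psi_v$ costs at most
$\beta/2$. On each $(J,k)$-small cylinder of length $s_u$, the function $\varphi_u$
has mean zero, and $\psi_v\circ T^i$ oscillates by at most $\Lambda2^{-k}$
by~\eqref{e.small}. The other cylinders have total measure below $2^{-k}$. Hence
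$|\langle\varphi_u,\psi_v\circ T^i\rangle|\le2^{j+1-k}\Lambda\le\beta/2$.

Call $u$ \emph{bad} if $Q_u$ is not $(p!,k_0)$-small or if $Q_u$ meets $T^{-i}Q_u$
for some $1\le i\le p$. Call it \emph{good} otherwise. Suppose $Q_u$ is small and
contains both $z$ and $T^iz$. By~\eqref{e.small},
$\dist(T^lz,T^{l+i}z)<2^{-k_0}$ for $l\le p!$. Since $i$ divides $p!$, we get
$\dist(z,T^{p!}z)<p!\,2^{-k_0}$. Using~\eqref{e.small} again,
$\dist(y,T^{p!}y)<1/j$ for all $y\in Q_u$. By Lemma~\ref{l.rigid},
\begin{equation}\label{e.bad}
\sum_{u\text{ bad}}\norm{\varphi_u}_1\le2\sum_{u\text{ bad}}\mu(Q_u)
\le2^{1-j}+2\mu\{y:\dist(y,T^{p!}y)<1/j\}\longrightarrow0 .
\end{equation}

For good $u$, the functions $\varphi_u\circ T^i$ with $i<p$ have disjoint supports.
So $\norm{A_p\varphi_u}_2^2=\norm{\varphi_u}_2^2/p\le2^{-j}\mu(Q_u)$. Put
$\sigma_l=\sum_{u\text{ good}}\norm{A_{2^lp}\varphi_u}_2^2$, so that
$\sigma_0\le2^{-j}$. With $L=2^lp$ and $a_u=A_L\varphi_u$, the parallelogram law
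gives
\[
\sigma_l-\sigma_{l+1}=\frac14\sum_{u\text{ good}}\norm{a_u-a_u\circ T^L}_2^2 .
\]
So the $\sigma_l$ decrease, and we can fix $l<I$ with
$\sigma_l-\sigma_{l+1}\le1/I$. For this $l$ and all good $u$, we have
$\norm{a_u}_2\le1$ and $\norm{a_u-a_u\circ T^L}_2\le\beta$.

Let $v<u$ be good. By invariance of $\mu$, the product $\langle a_u,a_v\circ
T^L\rangle$ is an average of terms $\langle\varphi_u,\varphi_v\circ T^i\rangle$
with $0<i<2L\le J$. By~\eqref{e.orth} it follows that $|\langle
a_u,a_v\rangle|\le2\beta$. As $L$ divides $J$,
\[
\Big\Vert A_J\sum_{u\text{ good}}\varphi_u\Big\Vert_2^2\le
\Big\Vert\sum_{u\text{ good}}a_u\Big\Vert_2^2\le\sigma_l+2b^2\beta\le3\cdot2^{-j}.
\]
Since $\rho-1=\sum_u\varphi_u$, this and~\eqref{e.bad} prove the lemma.
\end{proof}

For admissible $T$ and $f\in\F$, put $D_N=\sup_{n\ge N}|A_nf-\int f\dmu|$. This
function is lower semicontinuous on $X_0$ and bounded by $2$. By Birkhoff's theorem
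$\int D_N\dmu\to0$. Write $\av_F$ for the mean over a set $F$.

\begin{lemma}\label{l.cond}
Let $F$ be a nonempty finite union of cylinders. Then $\mu(F\cap C_j)>0$ for large
$j$, and for every $N$,
\[
\limsup_{j\to\infty}\ \av_{F\cap C_j}D_N\le\av_FD_N .
\]
\end{lemma}

\begin{proof}
The function $\rho$ has mean one on each cylinder of length $s_1$, and for large
$j$ the set $F$ is a union of such cylinders. Hence $\mu(F\cap C_j)=2^{-j}\mu(F)$
and $\av_{F\cap C_j}D_N=\av_F(\rho D_N)$. For large $j$ we have $D_N\le
D'+D_{jJ}$, where $D'=\max_{N\le n\le jJ}|A_nf-\int f\dmu|$.

By~\eqref{e.small}, $D'$ oscillates by at most $2^{-j}\operatorname{Lip}(f)$ on each
$(jJ,j)$-small cylinder of length $s_1$. The other cylinders of this length have
total measure below $2^{-j}$. Therefore
\[
\int_F\rho D'\dmu\le\int_FD_N\dmu+2^{-j}(\operatorname{Lip}(f)+2).
\]
For $i<J$ and $n\ge jJ$ we have $|A_nf\circ T^i-A_nf|\le2/j$, and so $|D_{jJ}\circ
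T^i-D_{jJ}|\le2/j$. By invariance of $\mu$ and Lemma~\ref{l.spread},
\[
\int\rho D_{jJ}\dmu\le\int(A_J\rho)\,D_{jJ}\dmu+\frac2j
\le\int D_{jJ}\dmu+2\norm{A_J\rho-1}_1+\frac2j\longrightarrow0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.C}]
Endomorphisms have only countably many restrictions to $X_0$. List the pairs
$(T_i,f_i)$, with $T_i$ admissible and $f_i\in\F$, so that each appears infinitely
often. (If there is no admissible map, omit the conditions on these pairs below.)
Let $V_1,V_2,\dots$ be the r.e.\ open subsets of $\Can$ of measure one.

We construct nonempty clopen sets $\Can=F_0\supset F_1\supset\cdots$, indices
$j_1<j_2<\cdots$ and integers $N_i$. Writing $D^{(i)}$ for the function $D_{N_i}$
of the pair $(T_i,f_i)$, we require
\[
F_i\subset C_{j_i}\cap V_i,\qquad\av_{F_i}D^{(l)}<4^{-l}\quad(l\le i).
\]
Given $F_{i-1}$, choose $N_i$ with $\av_{F_{i-1}}D^{(i)}<4^{-i}$. By
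Lemma~\ref{l.cond}, the $i$ strict inequalities hold on $F_{i-1}\cap C_{j_i}$ if
$j_i$ is large. They persist on any clopen subset of nearly the same measure, and
we let $F_i$ be such a subset contained in $V_i$.

The function $\sum_{l\le i}2^lD^{(l)}$ has mean less than $1$ on $F_i$. So some
$y_i\in F_i\cap X_0$ satisfies $D^{(l)}(y_i)\le2^{-l}$ for all $l\le i$. Let $x$ be
an accumulation point of $(y_i)$ in $\Can$. It lies in every $F_i$. Hence it lies
in every $V_i$ and is Kurtz random, and it lies in infinitely many $C_j$ and is not
Schnorr random. By lower semicontinuity, $D^{(l)}(x)\le2^{-l}$ for all $l$. Every
pair occurs infinitely often, so $x$ is typical for every admissible map.
\end{proof}

\begin{remark}
Every computable map of $\T^d$ has some computable modulus. So
Theorem~\ref{t.B}(iii) shows that $\omega$ must be fixed in advance in
Theorem~\ref{t.C}, and Theorem~\ref{t.B}(iv) shows that the hypothesis on partial
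rigidity cannot be replaced by weak mixing. We do not know whether smooth maps with
an intermediate property, such as mild mixing, characterize Schnorr randomness.
\end{remark}

\end{document}
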